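\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\Deck}{Deck}
\DeclareMathOperator{\inter}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\til}{\widetilde}
\renewcommand{\hat}{\widehat}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Recurrent orbits of surface homeomorphisms]{On recurrent orbits of surface homeomorphisms without rotational horseshoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a homeomorphism of a closed orientable surface of positive genus, isotopic to the identity, whose contractible fixed points form a nonempty inessential set. We prove that either $g$ has positive entropy and non-contractible periodic orbits of all small rational speeds along some closed curve, or there is $M>0$ such that the lift of every recurrent orbit of $g$ follows a simple geodesic monotonically, with error at most $M$. No recurrence is required in the universal covering. As a consequence, an irrotational homeomorphism of a surface of higher genus that preserves a measure of full support, and whose fixed points lie in a disk, has uniformly bounded lifted orbits. This answers a question of Tal.
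\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed orientable surface, $\pi:\hat S\to S$ its universal covering and $g$ a homeomorphism of $S$ isotopic to the identity. An isotopy from the identity to $g$ determines a lift $\hat g$ commuting with the deck transformations. A periodic point of $g$ is contractible when its lifts are periodic for $\hat g$.

Suppose that $\pi(\fix(\hat g))$ is inessential. Tal \cite[Theorem 1]{Tal} proved that either the periodic orbits of $\hat g$ have uniformly bounded diameter, or $g$ has non-contractible periodic orbits of all small rational speeds along some closed curve. Le Calvez and Tal \cite[Theorem H]{LCT1} extended the bound to the bi-recurrent points of $\hat g$. Liu and Tal \cite[Theorem 1.1]{LT} extended it to the nonwandering points of $\hat g$, when all periodic orbits are contractible.

These three results concern points that return in the universal covering. This note deals with all the points that are recurrent in $S$. Their lifted orbits may be unbounded, as irrational flows show, and we find the property that replaces boundedness. Give $S$ a metric of constant curvature, and call a geodesic of $\hat S$ \emph{simple} if it crosses none of its images under deck transformations. We prove the following.

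\begin{theorem}\label{main}
Let $S$ have positive genus, and let $g$ and $\hat g$ be as above. If $S$ is a torus, assume that $\hat g$ has a fixed point. Then at least one of the following holds:
\begin{enumerate}
\item the set $\pi(\fix(\hat g))$ is essential;
\item $g$ has positive topological entropy, and there are a deck transformation $T\ne Id$ and $c>0$ such that, for all positive integers $p,q$ with $p/q<c$, some $\hat z$ satisfies $\hat g^q(\hat z)=T^p(\hat z)$;
\item there is $M>0$ with the following property. If $\pi(\hat x)$ lies in the closure of the set of recurrent points of $g$, then there are a simple geodesic $\ell:\R\to\hat S$, of unit speed, and a nondecreasing sequence $(t_n)_{n\in\Z}$ such that
\[
d\big(\hat g^n(\hat x),\ell(t_n)\big)\le M\qquad\text{for all }n\in\Z .
\]
\end{enumerate}
\end{theorem}

If $\hat x$ is recurrent for $\hat g$, then (3) bounds the diameter of its orbit by $4M$. Moreover, when a bi-recurrent orbit of $\hat g$ has large diameter, we obtain (2) for both $T$ and $T^{-1}$ (Proposition \ref{planar}). Thus the theorems of \cite{Tal} and \cite{LCT1} are recovered for closed surfaces.

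\begin{corollary}\label{nw}
In the setting of Theorem \ref{main}, assume that $\pi(\fix(\hat g))$ is inessential and that $g$ has no wandering points. If $g$ has zero entropy, or has no non-contractible periodic orbit, then the conclusion in (3) holds for every $\hat x\in\hat S$.
\end{corollary}

For area preserving homeomorphisms of the torus without non-contractible periodic orbits, a result of this kind is \cite[Theorem 1.2]{LT}, which builds on \cite{ST}. In higher genus, the closest work is by Guih\'eneuf and Tal \cite{GT1,GT2}. They consider typical points of ergodic measures of positive speed whose tracking geodesics form a minimal non-closed lamination. When the contractible fixed points form an inessential set, they show that such an orbit stays close to its geodesic and has bounded backtracking \cite[Theorems D and E]{GT2}, even if there are horseshoes elsewhere. Theorem \ref{main} assumes nothing about the speed or the geodesic, and one constant serves for all recurrent points. In particular it applies to measures of zero speed, which have no tracking geodesic.

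\begin{corollary}\label{speed}
Assume that (3) holds. Let $\mu$ be an invariant probability measure such that $d(\hat g^n(\hat x),\hat x)/n\to0$ for $\mu$-almost every $\pi(\hat x)$. Then every orbit in the support of $\mu$ lifts to an orbit of diameter at most $2M$.
\end{corollary}

The map $g$ is \emph{irrotational} if $d(\hat g^n(\hat x),\hat x)/n\to0$ for all $\hat x$. The next result answers \cite[Question 4]{Tal}. The case of the torus was settled in \cite[Corollary I]{LCT1}; to our knowledge the case of higher genus was open.

\begin{theorem}\label{irr}
Let $S$ have genus at least two. If $g$ is irrotational, preserves a probability measure of full support, and has all its fixed points in a topological disk, then the orbits of $\hat g$ have uniformly bounded diameter.
\end{theorem}

The restrictions in Theorem \ref{main} are needed. Item (1) cannot be omitted, by the example in \cite{KT}. On the torus the fixed point is necessary, because there are minimal diffeomorphisms with unbounded deviations in every direction \cite{KK}. Item (3) fails for wandering points, such as those of a flow in an essential Reeb annulus.

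Nor can one require (2) for both $T$ and $T^{-1}$. Let $\hat g$ be the shear $(x,y)\mapsto(x+\sin^2\pi y,y)$ followed by the shear $(x,y)\mapsto(x,y+\sin^2\pi x)$. It preserves area, its fixed point set is $\Z^2$, and neither coordinate ever decreases along an orbit. The rotation vectors $(0,0)$, $(1,0)$ and $(0,1)$ are realized by fixed points of $g$. By \cite{LM}, the mean displacement of some orbit accumulates on two non-parallel vectors, so (3) fails.

Theorem \ref{main} does not contain \cite[Theorem 1.1]{LT}, since a nonwandering point need not be a limit of recurrent points. We have not been able to settle the common generalization.

\begin{question}
Does Theorem \ref{main} remain true if (3) is required for all nonwandering points of $g$?
\end{question}

Section 2 collects what we need from forcing theory and hyperbolic geometry. The proofs of the results above are in Section 3.

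\section{Preliminary results}

A subset of $S$ is \emph{inessential} if it has a neighborhood in which every loop is contractible in $S$. A closed inessential set lies in the interior of a closed disk. A \emph{line} is a properly embedded copy of $\R$, and a closed \emph{half-plane} is the closure of one of its sides. We write $\wedge$ for algebraic intersection numbers.

Throughout, $S$, $g$ and $\hat g$ are as in Theorem \ref{main}. Note that $\hat g$ has a fixed point; in higher genus this follows from the Lefschetz formula.

\subsection{Transverse trajectories and forcing}

By \cite{BCL} there is a maximal isotopy $I$ from the identity to $g$ that lifts to an isotopy from the identity to $\hat g$. Let $X\subset\pi(\fix(\hat g))$ be the closed set of points that $I$ does not move. By \cite{LC}, $S\setminus X$ carries an oriented topological foliation such that each isotopy path $I(x)$ is homotopic in $S\setminus X$, with fixed endpoints, to a \emph{transverse} path, that is, one crossing the leaves from right to left. Since $\hat g$ has a fixed point, $X\neq\emptyset$.

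Fix a component $\Sigma$ of $S\setminus X$; it is not compact. Let $\til\Sigma$ be its universal covering, with deck group $H$. The inclusion $\Sigma\subset S$ lifts to a map $\til\Sigma\to\hat S$, equivariant for a homomorphism $\theta:H\to\Deck(S)$. Put $H_0=\ker\theta$. The surface $\til\Sigma/H_0$ is an open subset of $\hat S$, hence planar.

The isotopy gives a lift $\til g$ to $\til\Sigma$ commuting with $H$. Every lifted leaf $\phi$ is a line, with right side $R(\phi)$ and left side $L(\phi)$, and $\til g$ maps $\phi\cup L(\phi)$ into $L(\phi)$. For $x\in\til\Sigma$ we write $x_n=\til g^n(x)$. The \emph{trajectory} of $x$ is the concatenation of transverse paths from $x_n$ to $x_{n+1}$, $n\in\Z$. It meets exactly the leaves that separate $x_{-n}$ from $x_n$ for large $n$.

We identify transverse paths that meet the same leaves. A \emph{piece} is a compact subpath, and $\alpha\subset\gamma$ means that $\gamma$ meets all the leaves met by $\alpha$. For a subgroup $H'$ of $H$, a trajectory $\gamma$ is \emph{$H'$-recurrent} if each piece has $H'$-translates contained in $\gamma$ arbitrarily far in the future and in the past. This holds when $x$ projects to a bi-recurrent point of $\til\Sigma/H'$, because crossing given leaves in a given time is an open condition.

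The \emph{ends} of a piece $\alpha$ are the closed half-plane $\alpha^-$ to the right of its first leaf and the closed half-plane $\alpha^+$ to the left of its last leaf. Two pieces $\alpha,\beta$ \emph{cross} if their four ends are pairwise disjoint and alternate in the cyclic order at infinity. Alternation means that a line with its two tails in $\alpha^-$ and $\alpha^+$, and disjoint from $\beta^\pm$, separates $\beta^-$ from $\beta^+$. This is the transverse intersection of \cite{LCT1}, in the form used in \cite{GLP}. Crossing persists when the pieces are extended. Two transverse paths cross if some of their pieces do.

\begin{theorem}[{\cite[Proposition 20]{LCT1}, \cite[Theorems M and N]{LCT2}}]\label{forcing}
\leavevmode
\begin{enumerate}
\item[(i)] If pieces $\alpha$ and $\beta$ of two trajectories cross, then some trajectory goes from $\alpha^-$ to $\beta^+$.
\item[(ii)] Let a piece $\alpha$ precede a piece $\beta$ in a trajectory $\gamma$, and suppose that $\beta$ crosses $h\alpha$, where $h\in H$. Then $g$ has positive entropy. Moreover, there is $r\ge1$ such that for every irreducible $p/q\in(0,1]$ some point $z$ satisfies $\til g^{qr}(z)=h^p(z)$, and the trajectory of $z$ contains the part of $\gamma$ between $\alpha$ and $\beta$.
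\end{enumerate}
\end{theorem}

If $T=\theta(h)\ne Id$ in (ii), then item (2) of Theorem \ref{main} holds with $c=1/r$. Indeed, for $0<p/q<1/r$ the map $T^{-p}\hat g^q$ has a periodic point, and so a fixed point by Brouwer's theorem.

\subsection{Transverse loops}

A \emph{loop} is a pair $(A,\Lambda)$, where $\Lambda\subset\til\Sigma$ is a transverse line and $A\in H$ translates $\Lambda$ forward along itself. Its \emph{band} $U(\Lambda)$ is the union of the leaves that meet $\Lambda$. A trajectory $\gamma$ \emph{draws} the loop if it meets both $\phi$ and $A\phi$ for some leaf $\phi$ of the band. Whenever $\gamma$ meets a leaf $\phi$ and later meets $A\phi$, it draws a loop $(A,\Lambda)$. We say that $\gamma$ \emph{traverses} $\Lambda$ if it meets two leaves that are disjoint from $\Lambda$ and on opposite sides of it. Once $\gamma$ has left a band, it remains in a half-plane disjoint from that band.

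The next two lemmas are variations on arguments of \cite{LCT1,LCT2,GLP}. We prove them in the form we need.

\begin{lemma}\label{band}
Suppose that $\gamma$ draws $(A,\Lambda)$.
\begin{enumerate}
\item[(i)] If $\gamma$ and $\gamma'$ traverse $\Lambda$ in opposite directions, then $\gamma'$ crosses $A^j\gamma$ for some $j$.
\item[(ii)] If neither half of $\gamma$ lies in $U(\Lambda)$, then $\gamma$ traverses $\Lambda$ or crosses $A\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The path $\gamma'$ meets a leaf $\psi$ of the band, and so does some $A^j\gamma$. The lines $\Lambda$ and $\psi$ cut the plane into four quadrants. The ends of long pieces of $\gamma'$ and $A^j\gamma$ lie in four different quadrants, those of each piece in opposite ones. So the pieces cross.

(ii) Suppose that $\gamma$ does not traverse $\Lambda$. Let $\alpha$ be the piece from the leaf $\chi$ where $\gamma$ enters the band to the leaf $\chi'$ where it exits. These are distinct boundary leaves of the band, on the same side of $\Lambda$.

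Assume that $A\chi=\chi$. In $\til\Sigma/\langle A\rangle$, the images of $\Lambda$ and $\chi$ bound a compact annulus containing the image of $\chi'$. This annulus has no other closed leaf, since such a leaf would separate the band from $\chi$. By the Poincar\'e--Bendixson theorem, the image of $\chi'$ accumulates on that of $\chi$. It therefore meets the image of the interior of $\alpha$, which lies in the band. This is impossible. So $A\chi\ne\chi$, and likewise $A\chi'\neq\chi'$.

Order the boundary leaves on this side by joining them to $\Lambda$ with disjoint arcs in the band and comparing the endpoints on $\Lambda$. The order is $A$-invariant. If $\delta$ is such an arc, then for large $n$ the arc $A^n\delta$ is disjoint from $\delta$ and comes later. Hence $\chi<A\chi$ and $\chi'<A\chi'$. If $\alpha$ meets the leaves $\phi$ and $A\phi$ of the band, then $A\chi\subset R(A\phi)$ and $\chi'\subset L(A\phi)$. Thus $\chi<A\chi<\chi'<A\chi'$, and $\alpha$ crosses $A\alpha$.
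\end{proof}

Given a subgroup $H'$ of $H$, call a loop $(A,\Lambda)$ \emph{simple} if $A\in H'$ and $\Lambda/\langle A\rangle$ embeds in $\til\Sigma/H'$.

\begin{lemma}\label{dich}
Let $\gamma$ be $H'$-recurrent and cross none of its $H'$-translates. Then $\gamma$ draws a simple loop $(A_0,\Lambda_0)$ for which one of the following holds.
\begin{enumerate}
\item[(a)] The leaves met by $\gamma$ are exactly those of $U(\Lambda_0)$. If $\gamma$ draws $(A,\Lambda)$ with $A\in H'$, then $A$ is a positive power of $A_0$.
\item[(b)] The $H'$-translates of $\Lambda_0$ traversed by $\gamma$ form a nested sequence $(\Lambda_n)_{n\in\Z}$, all traversed in the same direction. Each leaf of $\gamma$ lies between $\Lambda_{-n}$ and $\Lambda_n$ for large $n$. There is an arc $\kappa_n$ from $\Lambda_{-n}$ to $\Lambda_n$ that meets each $\Lambda_j$, $|j|\le n$, once and meets no other translate of $\Lambda_0$.
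\end{enumerate}
If $\til\Sigma/H'$ is planar, then (a) holds.
\end{lemma}

\begin{proof}
Let $(A_0,\Lambda_0)$ be a simple loop. We first show:
\begin{equation}\label{star}
\text{if $h\in H'$ and $U(\Lambda_0)$ contains a fundamental arc of $h\Lambda_0$, then $h\in\langle A_0\rangle$.}
\end{equation}
Otherwise $h\Lambda_0$ is disjoint from $\Lambda_0$, and all leaves through that arc reach $\Lambda_0$ in the same direction. Then, in $\til\Sigma/H'$, the first return map to the closed transversal $\Lambda_0/\langle A_0\rangle$ is defined everywhere. It is continuous and injective, hence a homeomorphism. Its suspension is a torus inside the connected noncompact surface $\til\Sigma/H'$, which is absurd.

Suppose that $\gamma$ draws $(A_0,\Lambda_0)$ and that a half of $\gamma$ lies in $U(\Lambda_0)$. Every long piece of $\gamma$ has a translate in that half, by a power of $A_0$ in view of \eqref{star}. So $\gamma\subset U(\Lambda_0)$, and by recurrence $\gamma$ meets all the leaves of this band. If neither half lies in the band, $\gamma$ traverses $\Lambda_0$ by Lemma \ref{band}(ii).

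By recurrence $\gamma$ draws a loop with $A\in H'$. A closed transverse path contains a simple closed subpath, so $\gamma$ draws a simple loop.

\emph{Case 1: $\gamma$ traverses no simple loop that it draws.} All these loops then have the same band. Let $(A_0,\Lambda_0)$ be one of them. By \eqref{star}, the generator of any other one is a power of $A_0$. Suppose that $\gamma$ meets $\phi$ and later $A\phi$, with $A\in H'$. Choose $k\ge0$ such that, for $A'=A_0^{-k}A$, the leaf $A'\phi$ comes after $\phi$ but not after $A_0\phi$. A transverse path from a point $b\in\phi$ to $A'b$ projects to a closed path, which has a simple closed subpath. The generator of this subpath is a positive power of $A_0$. So the subpath is the whole path and $A'=A_0$. This gives (a).

\emph{Case 2: $\gamma$ draws and traverses a simple loop $(A_0,\Lambda_0)$.} The translates of $\Lambda_0$ are disjoint and locally finite. Those traversed by $\gamma$ separate its early leaves from its late leaves, so they are nested. By Lemma \ref{band}(i) they are all traversed in the same direction. By recurrence there are some before and some after each leaf of $\gamma$. A translate separating two traversed ones is itself traversed, which gives the arcs $\kappa_n$. This is (b). In this case the projection of $\kappa_n$ crosses a simple closed curve of $\til\Sigma/H'$ several times, always in the same direction. So $\til\Sigma/H'$ is not planar.
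\end{proof}

In case (b), $\Lambda_n^-$ and $\Lambda_n^+$ denote the closed half-planes bounded by $\Lambda_n$ that contain the early and the late leaves of $\gamma$, respectively.

\subsection{Hyperbolic geometry}

Let $G$ be a cocompact Fuchsian group acting on the hyperbolic plane $\HH$. An axis is \emph{$\lambda$-short} if it is the axis of an element of translation length at most $\lambda$. There are finitely many such axes up to $G$. We use the following standard facts.
\begin{enumerate}
\item[(G1)] There is $c_0$ such that, for all $y\in\HH$ and all hyperbolic $T\in G$, the segment $[y,Ty]$ passes within $c_0$ of the axis of $T$.
\item[(G2)] Given $\lambda$ and $r$, two distinct $\lambda$-short axes can stay within distance $r$ only along segments of bounded length.
\item[(G3)] There is $c_1$ such that, if the orthogonal projection of a geodesic $a$ to a geodesic $\ell$ contains $\ell([t-c_1,t+c_1])$, then $d(\ell(t),a)\le1$.
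\end{enumerate}
A geodesic of $\HH$ is \emph{simple} if it crosses none of its $G$-translates. It is \emph{recurrent} if its projection to $\HH/G$ is recurrent for the geodesic flow in both time directions.

\section{Proof of the main results}

Assume that item (1) of Theorem \ref{main} fails. Then $X$ lies in the interior of a closed disk $D$. Let $\Sigma$ be the component of $S\setminus X$ containing $S\setminus D$. The isotopy paths of points outside $\Sigma$ stay in $D$, so their lifted orbits are uniformly bounded. Uniformly bounded orbits satisfy (3), with $(t_n)$ constant and $\ell$ a lift of a fixed simple closed geodesic. So we only have to study orbits of large diameter in $\Sigma$.

We work in a hyperbolic covering. In genus at least two, put $\HH=\hat S$, $G=\Deck(S)$ and $Q=Id$. For the torus, an affine change of coordinates lets us assume that $S=\R^2/\Z^2$ and $0\in X$. Identify the unit square with a regular hyperbolic quadrilateral of angles $\pi/6$, by a bi-Lipschitz map respecting the symmetries. Then $S$ becomes an orbifold $\HH/G$ with one cone point, of order three, at $0$. The circles $\{x=1/2\}$ and $\{y=1/2\}$ are geodesics. The projection $\HH\to S$ factors through a Lipschitz map $Q:\HH\to\hat S$, which is $1$-Lipschitz after rescaling the flat metric.

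In both cases $G$ is cocompact and has no element of order two. The preimage of $\Sigma$ in $\HH$ is connected, so it is covered by $\til\Sigma$. We denote this covering by $z\mapsto\bar z$, chosen so that $Q(\bar z)$ is the projection of $z$ to $\hat S$. Let $\rho:H\to G$ be the associated surjection and $N$ its kernel. Let $C\ge1$ bound the diameters in $\HH$ of the components of the preimage of $D$ and of the lifts of the paths $I(x)$, $x\in\Sigma$. None of the constants below depends on the orbit under study.

The first lemma refines the covering argument of \cite{Tal}.

\begin{lemma}\label{return}
There is $L>0$ with the following property. Let $f:\HH\to\R$ be $1$-Lipschitz, let $J=[u,u+L]$, and suppose that $f(\bar x_i)\ge u+L$ and $f(\bar x_k)\le u$, with $i<k$. Then there are times $i<s_1<s_2<s_3<k$ and points $b_1,b_2,b_3$ in one $H$-orbit such that:
\begin{itemize}
\item $f(\bar x_{s_j})\in J$ and $f(\bar b_1)>f(\bar b_2)>f(\bar b_3)$;
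\item $b_j$ and $x_{s_j}$ lie in a connected set whose image in $\HH$ has diameter at most $1$;
\item the leaf of $b_j$ separates $x_{s_j-1}$ from $x_{s_j+1}$;
\item if $b_2=Ab_1$, then $\rho(A)$ is hyperbolic and the trajectory of $x$ draws a loop $(A,\Lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $O$ be an open neighborhood of $X$ such that $I(y)\subset D$ for $y\in O$. Each $b\in\til\Sigma$, with leaf $\phi$, has a connected neighborhood $B$ whose image in $\HH$ has diameter at most $1$, and such that $\til g^{-1}(B)\subset R(\phi)$ and $\til g(B)\subset L(\phi)$. Let $G_1$ be a torsion free subgroup of finite index in $G$. Since $\Sigma\setminus O$ is compact, its preimage is covered by the $\rho^{-1}(G_1)$-translates of finitely many such neighborhoods, say $n_0$. An orbit segment avoiding them projects into one component of the preimage of $D$, so its image in $\HH$ has diameter at most $C$.

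Put $L=4C(4n_0+1)$. Cut $J$ into intervals of length $4C$ and keep the first, the third, and so on. For each kept interval, consider the first time after $i$ at which $f$ is at most its lower endpoint, and the last earlier time at which $f$ is at least its upper endpoint. The points strictly between these times have their $f$-values in the interval and form a set of diameter greater than $C$. So one of them lies in one of our neighborhoods.

We obtain $2n_0+1$ increasing times, and successive values of $f$ drop by at least $4C$. Three of these times use translates of the same neighborhood; let $b_1,b_2,b_3$ be the corresponding centers. The times differ by at least $4$, so the three leaves are distinct and are met in order. Finally $\rho(A)$ is a nontrivial element of $G_1$, hence hyperbolic.
\end{proof}

The next proposition is essentially \cite[Proposition 43]{LCT1}, and its winding number argument goes back to \cite{Tal}. We give a proof because we need the statement about entropy.

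\begin{proposition}\label{planar}
Suppose that the trajectory $\gamma$ of $x$ is $H_0$-recurrent, and that the projection of its orbit to $\hat S$ has diameter greater than $L$. Then there is $T\ne Id$ such that (2) holds for both $T$ and $T^{-1}$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{return} to a function $\pm d(\hat y,Q(\cdot))$, with $\hat y$ in the projected orbit. We find a piece $\alpha\subset\gamma$ meeting leaves $h_1\phi,h_2\phi,h_3\phi$, where the $\theta(h_j)$ are distinct.

There is a loop $(A,\Lambda)$, with $A\in H_0$, such that $\Lambda$ is a trajectory and $\alpha\subset\Lambda$. If $\gamma$ crosses none of its $H_0$-translates, this is Lemma \ref{dich}(a). Otherwise, use recurrence to move one of the two crossing pieces before $\alpha$ and the other after $\alpha$, and apply Theorem \ref{forcing}(ii).

Let $\Gamma\subset\hat S$ be the closed path $\Lambda/\langle A\rangle$. Along a leaf of $\hat S$, the winding number of $\Gamma$ changes in the same direction at each intersection with $\Gamma$. So each leaf meets $\Gamma$ finitely many times, counted with multiplicity. If it meets $\Gamma$, the winding number is nonzero on one of its two tails. For two of our three leaves this happens on the same tail. Hence there are $T\ne Id$ and a half-leaf on which the winding numbers of $\Gamma$ and $T\Gamma$ are both nonzero.

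This half-leaf is bounded, and its limit set is disjoint from $\Gamma\cup T\Gamma$. By the Poincar\'e--Bendixson theorem, the limit set contains a point of $\pi^{-1}(X)$, or is a closed leaf surrounding such a point. In the second case $\Gamma$ and $T\Gamma$ lie outside the closed leaf, since they wind around it. In both cases they wind around a common point $w\in\pi^{-1}(X)$.

Give the plane domain $\pi^{-1}(\Sigma)$ its Poincar\'e metric. Since $\Gamma$ winds around both $w$ and $T^{-1}w$, it is freely homotopic in this domain to a closed geodesic $\Gamma^*$. Let $F$ be the union of $\Gamma^*$ and its bounded complementary components in $\hat S$. Then $w\in F\cap TF$. If $\Gamma^*$ and $T\Gamma^*$ were disjoint or equal, one of the compact sets $F$, $TF$ would contain the other, which is impossible. So these geodesics meet transversally. Thus, for some $h$ with $\theta(h)=T$, the lines $\Lambda$ and $h\Lambda$ have linked endpoints at infinity.

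No half of $h\Lambda$ lies in $U(\Lambda)$. Otherwise some leaf would meet infinitely many of the distinct lifts $(hAh^{-1})^n\Lambda$ of $\Gamma$. So $h\Lambda$ traverses $\Lambda$, and symmetrically $\Lambda$ traverses $h\Lambda$. The ends of a long piece of either line are then disjoint from the other line and lie on opposite sides of it. It follows that the four ends are disjoint and alternate, so $\Lambda$ crosses $h\Lambda$. Translating one of the two pieces by a large positive or negative power of $A$, we can apply Theorem \ref{forcing}(ii) with either time order. This gives both $T$ and $T^{-1}$.
\end{proof}

From now on we assume that item (2) fails as well. By Theorem \ref{forcing}(ii),
\begin{equation}\label{nohorse}
\text{no trajectory has disjoint pieces $\alpha,\beta$ with $\beta$ crossing $h\alpha$ and $h\notin H_0$.}
\end{equation}
Call a trajectory \emph{transient} if it is $H$-recurrent but not $H_0$-recurrent. By Proposition \ref{planar}, it remains to study transient trajectories.

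Every piece $\alpha$ of a transient trajectory $\gamma$ has a translate $h\alpha\subset\gamma$ with $h\notin H_0$. Indeed, otherwise all longer pieces would recur by elements of $H_0$. So, arbitrarily far in the past and in the future, $\gamma$ contains two translates of $\alpha$ by elements with different images under $\theta$.

\begin{lemma}\label{nocross}
Two transient trajectories never cross. In particular, a transient trajectory crosses none of its translates.
\end{lemma}

\begin{proof}
Suppose that pieces $\alpha$ and $\beta$ of transient trajectories cross. Extend $\alpha$ backward so that it is preceded by translates $h\alpha$ and $h'\alpha$ with $\theta(h)\ne\theta(h')$. Extend $\beta$ forward so that it is followed by a translate $h''\beta$. By Theorem \ref{forcing}(i), some trajectory contains $h\alpha$ and $h'\alpha$, and later $h''\beta$. This last piece crosses $h''\alpha$. One of $h''h^{-1}$ and $h''h'^{-1}$ is not in $H_0$, contradicting \eqref{nohorse}.
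\end{proof}

\subsection{The geodesic of a transient trajectory}

Apply Lemma \ref{dich}, with $H'=H$, to a transient trajectory $\gamma$. Call $\gamma$ \emph{periodic} in case (a) and \emph{shielded} in case (b).

Suppose that $\gamma$ is periodic and draws a loop whose generator has hyperbolic image in $G$. Then $\rho(A_0)$ is hyperbolic, and we define the geodesic $\ell$ of $\gamma$ to be its oriented axis. It is recurrent. It is also simple, because the lifts to $\HH$ of a simple closed curve are disjoint.

\begin{lemma}\label{geo}
If $\gamma$ is shielded, the curves $\bar\Lambda_n$ are nested lines, converging to points $\xi^\pm\in\partial\HH$ as $n\to\pm\infty$. The geodesic $\ell$ from $\xi^-$ to $\xi^+$ is simple and recurrent. If $\ell$ shares an endpoint with an axis, it equals that axis. If $\gamma$ draws $(A,\Lambda)$ and $\rho(A)$ preserves $\ell$, then $\rho(A)$ translates $\ell$ forward.
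\end{lemma}

\begin{proof}
The $G$-translates of $\bar\Lambda_0$ are disjoint, and each separates $\HH$. The path $\bar\kappa_n$ crosses them always in the same direction, hence each at most once. So the $\bar\Lambda_j$ are distinct, and each separates the earlier ones from the later ones. They are not closed curves, since an isometry cannot send a Jordan curve inside itself. They are therefore lines at bounded distance from translates of one axis. Being nested and locally finite, they converge to two distinct points $\xi^\pm$.

Suppose that $T\ell$ crosses $\ell$. For large $n$, the four half-planes that $\bar\Lambda_{\pm n}$ and $T\bar\Lambda_{\pm n}$ cut off around the endpoints of $\ell$ and $T\ell$ are disjoint and alternate. The path $\bar\kappa_n$ misses $T\bar\Lambda_{\pm n}$, and $T\bar\kappa_n$ misses $\bar\Lambda_{\pm n}$. Hence $\bar\kappa_n\wedge T\bar\kappa_n\ne0$, and so $\kappa_n\wedge h\kappa_n\ne0$ for some $h\in\rho^{-1}(T)$. Then $\Lambda_{-n}^-$, $h\Lambda_{-n}^-$, $\Lambda_n^+$, $h\Lambda_n^+$ are disjoint and alternate. Thus $\gamma$ crosses $h\gamma$, contradicting Lemma \ref{nocross}. So $\ell$ is simple.

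Let $\alpha$ be a piece traversing $\Lambda_{-k},\dots,\Lambda_k$. If $h\alpha\subset\gamma$, there is $m$ with $h\Lambda_j=\Lambda_{j+m}$ for $|j|\le k$, and $m\to\pm\infty$ as $h\alpha$ goes to the future or the past. The endpoints of $\rho(h)^{-1}\ell$ lie beyond $\bar\Lambda_{-k}$ and $\bar\Lambda_k$, so this geodesic is close to $\ell$ when $k$ is large. Since $\rho(h)\bar\Lambda_0=\bar\Lambda_m$, the geodesic $\ell$ is recurrent. A recurrent geodesic asymptotic to an axis equals that axis.

The last assertion concerns a nontrivial stabilizer $G_\ell$ of $\ell$, so assume that $\ell$ is an axis. Its translates are locally finite. Hence, for large $k$, the elements $\rho(h)$ above preserve $\ell$, and they translate it forward when $m>0$. So $\gamma$ is $H'$-recurrent for $H'=\rho^{-1}(G_\ell)$. The group $G_\ell$ is infinite cyclic, so $\til\Sigma/H'$ is planar. By Lemma \ref{dich}(a), the generators in $H'$ of all loops drawn by $\gamma$ are positive powers of one element. Some of them translate $\ell$ forward, so all do.
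\end{proof}

We use the last assertion only for hyperbolic $\rho(A)$. In that case $\bar\Lambda$ is a proper path at bounded distance from the axis of $\rho(A)$, not necessarily embedded.

\begin{lemma}\label{sign}
Let $\gamma$ be shielded, with geodesic $\ell$. Let $(A,\Lambda)$ be drawn by a transient trajectory $\gamma_*$, and suppose that $\rho(A)$ is hyperbolic with axis $a\ne\ell$.
\begin{enumerate}
\item[(i)] If $\gamma_*=\gamma$, then $\gamma$ traverses $\Lambda$ and $a$ crosses $\ell$.
\item[(ii)] If $\gamma_*$ traverses $\Lambda$ and $a$ crosses $\ell$, then $\ell\wedge\bar\Lambda=1$, where crossings are counted positively in the direction in which $\gamma_*$ traverses $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{geo}, $a$ and $\ell$ have no common endpoint. Take $n$ so large that $\bar\Lambda$ misses the closed half-planes that $\bar\Lambda_{\pm n}$ cut off around $\xi^\pm$.

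In case (i) we may also assume that some leaf of $\gamma$ meeting $\Lambda$ lies between $\Lambda_{-n}$ and $\Lambda_n$. Then $\Lambda$ lies between them too. As $\gamma$ has leaves in $\Lambda_{-n}^-$ and in $\Lambda_n^+$, neither half of $\gamma$ lies in $U(\Lambda)$. By Lemmas \ref{band}(ii) and \ref{nocross}, $\gamma$ traverses $\Lambda$. So $\Lambda$ separates $\Lambda_{-n}$ from $\Lambda_n$.

In both cases,
\[
\ell\wedge\bar\Lambda=\bar\kappa_n\wedge\bar\Lambda=\sum_{h\in N}\kappa_n\wedge h\Lambda .
\]
A term is nonzero exactly when $h\Lambda$ separates $\Lambda_{-n}$ from $\Lambda_n$. Then $\gamma$ traverses $h\Lambda$ in the direction of $\kappa_n$, and the term is $+1$ by Lemmas \ref{band}(i) and \ref{nocross}. So $\ell\wedge\bar\Lambda\ge0$, with strict inequality in case (i). Finally, this number is $\pm1$ if $a$ crosses $\ell$, and $0$ otherwise.
\end{proof}

Call an axis \emph{blocked} if it crosses the geodesic of some shielded trajectory and is the axis of $\rho(A)$ for some loop $(A,\Lambda)$ drawn and traversed by a transient trajectory. The set of blocked axes is $G$-invariant. Lemmas \ref{dich}, \ref{geo} and \ref{sign} give the following alternative.

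\begin{corollary}\label{alt}
Let a transient trajectory $\gamma$, with geodesic $\ell$, draw a loop $(A,\Lambda)$ with $\rho(A)$ hyperbolic. Either $\rho(A)$ translates $\ell$ forward, or $\gamma$ is shielded and the axis of $\rho(A)$ is blocked and crosses $\ell$.
\end{corollary}

\subsection{Uniform bounds}

We now show that no orbit, recurrent or not, travels far along a blocked axis. The idea of dragging the iterates of a leaf across barriers comes from D\'avalos \cite{Da}; see also \cite{LCT1,GT1}.

\begin{proposition}\label{barrier}
Given $\lambda$ and $R$, there is $K(\lambda,R)$ such that every orbit segment $\bar x_i,\dots,\bar x_k$ lying within distance $R$ of a $\lambda$-short blocked axis has diameter at most $K(\lambda,R)$.
\end{proposition}

\begin{proof}
It suffices to treat one such axis $a$, of an element $T$. Let $\gamma$ be a shielded trajectory whose geodesic crosses $a$. Fix $n$ such that $\bar\Lambda_{-n}$ and $\bar\Lambda_n$ lie on opposite sides of $a$, at distance greater than $R+C$, and have bounded projections to $a$.

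Take a piece $\alpha\subset\gamma$ with $\alpha^-\subset\Lambda_{-n}^-$ and $\alpha^+\subset\Lambda_n^+$. Extend it forward to a piece $\beta$ that contains, after $\alpha$, two translates of $\alpha$ by elements with different images under $\theta$. Put
\[
V^-=\bigcup_{j\in\Z}\til g^j(\inter\alpha^-),\qquad V^+=\bigcup_{j\in\Z}\til g^j(\inter\beta^+),\qquad V=V^-\cup V^+ .
\]
Each of $V^\pm$ is a nested union of open half-planes, and both contain the orbit that defines $\gamma$. So $V$ is open, connected and invariant. It contains a line $Y$ with one tail in $\alpha^-$ and the other in $\beta^+$.

The arc $\kappa_n$ extends, inside $\Lambda_{-n}^-\cup\Lambda_n^+$, to a proper path that agrees with $Y$ outside a compact set. Hence there is a closed disk $Z\supset\kappa_n$ with two properties. First, $Y$ lies in $W=\Lambda_{-n}^-\cup Z\cup\Lambda_n^+$. Second, every path lying between $\Lambda_{-n}$ and $\Lambda_n$, with endpoints outside $Z$, has the same intersection number with $Y$ as with $\kappa_n$.

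Suppose that $\bar x_0,\dots,\bar x_m$ lie within $R$ of $a$, and let $\sigma$ be the isotopy path from $x_0$ to $x_m$. Then $\bar\sigma$ misses all the lines $T^j\bar\Lambda_{\pm n}$. The set $E=\Lambda_{-n}\cup Z\cup\Lambda_n$ is connected, and $\bar E$ has bounded projection to $a$. Assume that $d(\bar x_0,\bar x_m)$ exceeds a constant depending only on these data. Then there are three translates $T^j\bar E$ whose projections to $a$ are disjoint and lie strictly between those of $\bar x_0$ and $\bar x_m$. For each of them $\bar\sigma\wedge T^j\bar\kappa_n=\pm1$. So there are $h_1,h_2,h_3\in H$, mapping to these three powers of $T$, with $\sigma\wedge h_i\kappa_n\neq0$.

The sets $h_iE$ are disjoint and meet $\sigma$, while $\sigma$ misses the lines $h_i\Lambda_{\pm n}$. Thus $\sigma$ and the two other sets $h_{i'}E$ lie between $h_i\Lambda_{-n}$ and $h_i\Lambda_n$. It follows that the sets $h_iW$ are pairwise disjoint, and that each line $Y_i=h_iY$ separates $x_0$ from $x_m$. Number these lines in order from $x_0$ to $x_m$.

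We claim that $h_1V\cap h_3V\neq\emptyset$. If not, $Y_1$ separates $x_0$ from the connected set $h_3V$, and $Y_3$ separates $x_m$ from $h_1V$. By invariance, the line $Y_3'=\til g^{-m}(Y_3)\subset h_3V$ separates $x_0$ from $h_1V$. So each of the disjoint lines $Y_1$ and $Y_3'$ separates $x_0$ from the other, which is absurd.

The sets $h_1V^-$ and $h_3V^-$ are disjoint, because $h_1\alpha^-$ and $h_3\alpha^-$ are disjoint and backward invariant. Likewise $h_1V^+\cap h_3V^+=\emptyset$. So, after exchanging $1$ and $3$ if necessary, some orbit goes from $h_1\alpha^-$ to $h_3\beta^+$. Its trajectory has a piece with ends $h_1\alpha^-$ and $h_3\alpha^+$. This piece crosses $h_2\alpha$, since $Y_2$ separates $h_1W$ from $h_3W$. It is followed by two translates of $\alpha$ by elements with different images under $\theta$. This contradicts \eqref{nohorse}.
\end{proof}

\begin{proposition}\label{near}
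There is $R_1$ such that, if the trajectory of $x$ is transient and $(\bar x_n)$ has diameter greater than $R_1$, then its geodesic $\ell$ is defined and $d(\bar x_n,\ell)\le R_1$ for all $n$.
\end{proposition}

\begin{proof}
Assume that the diameter exceeds $2L$, and put $\lambda=2L+2$. For each $n$, Lemma \ref{return} applied to $\pm d(\bar x_n,\cdot)$ gives a drawn loop whose hyperbolic element moves a point within $L+1$ of $\bar x_n$ by at most $\lambda$. In particular $\ell$ is defined. The axis $a_n$ of this element is $\lambda$-short, and by (G1) it passes within $R_0=L+1+\lambda+c_0$ of $\bar x_n$.

If $d(\bar x_n,\ell)>R_0$, then $a_n$ is blocked and crosses $\ell$, by Corollary \ref{alt}. Since triangles are thin, the perpendicular from $\bar x_n$ to $\ell$ lies within a bounded distance of $a_n$. The perpendiculars from $\bar x_n$ and $\bar x_{n+1}$ are within $C$ of each other. So, by (G2), there is $D_0>R_0$ such that $a_n=a_{n+1}$ whenever both points are at distance at least $D_0$ from $\ell$.

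An orbit segment that stays at distance at least $D_0$ from $\ell$ therefore lies within $R_0$ of a single blocked axis. Its diameter is at most $K(\lambda,R_0)$. We can take $R_1=2L+D_0+C+K(\lambda,R_0)$.
\end{proof}

For an orbit as in Proposition \ref{near}, let $f:\HH\to\R$ be the coordinate of the orthogonal projection to $\ell$.

\begin{proposition}\label{mono}
There is $R_2$ such that $f(\bar x_k)\ge f(\bar x_i)-R_2$ whenever $i<k$.
\end{proposition}

\begin{proof}
Let $i<k$, put $J_0=[f(\bar x_k),f(\bar x_i)]$, and suppose that the length $\Delta$ of $J_0$ is very large compared with the constants introduced below. Put $\lambda=L+2R_1+2$. We start with three observations.

First, let $J\subset J_0$ have length $L$. Lemma \ref{return} gives a drawn loop whose hyperbolic element moves a point by at most $\lambda$ and decreases $f$ at that point. By Corollary \ref{alt}, the trajectory $\gamma$ of $x$ is shielded, and the axis of this element is blocked and crosses $\ell$. The image of the axis under $f$ comes within $r_1=\lambda+c_0+1$ of $J$.

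Second, for every $\lambda$-short blocked axis $a$, the interval $f(a)\cap J_0$ has length at most
\[
r_2=K(\lambda,R_1+1)+2c_1+2C .
\]
Indeed, the orbit passes across this interval. By (G3) and Proposition \ref{near}, it stays within $R_1+1$ of $a$ while doing so, except near the endpoints. Proposition \ref{barrier} then applies.

Third, each $\lambda$-short blocked axis is the axis of a loop $(A,\Lambda)$ drawn and traversed by some transient trajectory. There are finitely many such axes up to $G$, so these loops can be chosen with $\bar\Lambda$ within a uniform distance $r_3$ of the axis.

Let $u$ be the midpoint of $J_0$. Let $a$ be the axis given by the first observation for $J=[u,u+L]$, and let $(A,\Lambda)$ be its chosen loop. Then
\[
f(\bar\Lambda)\subset[u-r_4,u+r_4],\qquad r_4=L+r_1+r_2+r_3 .
\]
By Lemma \ref{sign}(ii), $\ell\wedge\bar\Lambda=1$. So a path from $\bar x_i$ to $\bar x_k$ has intersection number $-1$ with $\bar\Lambda$. Hence some $N$-translate $\Lambda'$ of $\Lambda$ has $x_i$ on its positive side and $x_k$ on its negative side. By Lemmas \ref{band}(i) and \ref{nocross}, $\gamma$ cannot traverse $\Lambda'$ in this direction. So one of $x_i,x_k$ lies in $U(\Lambda')$. We treat the case $x_i\in U(\Lambda')$; the other follows by reversing time and the orientation of $\ell$.

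Let $j>i$ be the first time with $f(\bar x_j)\le f(\bar x_i)-L$. The isotopy path from $x_i$ to $x_j$ projects far from $\bar\Lambda$, so it stays on the positive side of $\Lambda'$. Moreover $x_j\in U(\Lambda')$. Otherwise the orbit would have left the band on the positive side and could not reach $x_k$. Thus all the leaves between $x_i$ and $x_j$ meet $\Lambda'$.

Apply Lemma \ref{return} between the times $i$ and $j$, with $J=[f(\bar x_i)-L,f(\bar x_i)]$. We obtain points $b_1$ and $b_2=A'b_1$, both in $U(\Lambda')$ and on the positive side of $\Lambda'$. By the first observation, the axis $a'$ of $T'=\rho(A')$ is $\lambda$-short and blocked, and $f(a')$ comes within $r_1$ of $J$. All leaves cross $\Lambda'$ in the same direction. So there is a half-leaf $\psi$ starting at $b_1$ such that both $\psi$ and $A'\psi$ meet $\Lambda'$.

The half-plane $P=\{f\le u+r_4\}$ is convex and contains $\bar\Lambda$. Its complement is connected and contains $\bar b_1$ and $\bar b_2$. A leaf in $\HH$ crosses $\bar\Lambda$ always with the same sign. So a half-leaf that starts outside $P$ and meets $\bar\Lambda$ remains in $P$ from then on. This applies to $\bar\psi$ and to $T'\bar\psi$. Hence there is $y\in\bar\psi$ with $y\in P$ and $T'y\in P$. By (G1), $a'$ passes within $c_0$ of $P$. Therefore $f(a')\cap J_0$ has length at least $\Delta/2-L-r_1-r_4-c_0$. For large $\Delta$ this contradicts the second observation.
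\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

For an orbit as in Proposition \ref{near}, put $t_n=\sup_{m\le n}f(\bar x_m)$. This sequence is nondecreasing, and $d(\bar x_n,\ell(t_n))\le R_1+R_2$. In genus at least two, this proves (3) for all bi-recurrent points. For the torus we apply $Q$ and use the following lemma, taking running suprema once more.

\begin{lemma}\label{torus}
Let $S$ be the torus and $\ell$ a simple recurrent geodesic of $\HH$. Then $Q\circ\ell$ lies within a uniform distance of a straight line, and its projection to this line is monotone up to a uniform error.
\end{lemma}

\begin{proof}
We use the coordinates of $\R^2/\Z^2$. A geodesic through a point of order three is not simple, so $\ell$ projects to an embedded curve of $S$ that avoids the cone point.

Cut $S$ along the geodesic $\{x=1/2\}$ to obtain an annulus. An arc of the projected curve with both endpoints on one boundary circle cuts off a disk. This disk contains the cone point, since there are no geodesic bigons. Disjoint arcs of this kind based on different boundary circles would cut off disjoint disks, so only one of the circles can carry them. Thus $Q\circ\ell$ changes at most once the direction in which it crosses the lines $x\in\frac12+\Z$. By recurrence it never does. The same holds for the lines $y\in\frac12+\Z$. So both coordinates are monotone along $Q\circ\ell$ up to an error of $1$.

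The curve crosses at least one of these two families of lines, say the vertical one. By recurrence it crosses each line $x=k+\frac12$ exactly once, at a height $y_k$. Its integer translates are equal to it or disjoint from it. So, for all integers $n$ and $m$, the sign of $y_{k+n}-y_k-m$ does not depend on $k$. Hence $|(y_{k+n}-y_k)-(y_n-y_0)|\le1$, and there is $\omega$ with $|y_n-y_0-n\omega|\le1$ for all $n$. Together with the monotonicity of the coordinates, this puts the curve within distance $3$ of a line of slope $\omega$. Its projection to this line is monotone up to an error of $2$.
\end{proof}

It remains to pass to the closure. The restriction of $g$ to the closure of its recurrent set is nonwandering, so bi-recurrent points are dense in this closure by Baire's theorem. Approximate $\hat x$ by lifts of such points, and normalize the corresponding data so that $t_0=0$. For each $n$ the numbers $t_n$ stay bounded, so a subsequence of the geodesics and of the sequences $(t_n)$ converges. A limit of simple geodesics is simple. Thus (3) holds for $\hat x$ with the same $M$. \qed

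\subsection{Proof of Corollaries \ref{nw} and \ref{speed}}

Under the hypotheses of Corollary \ref{nw}, items (1) and (2) fail and the recurrent points are dense. So Theorem \ref{main} applies to every point.

For Corollary \ref{speed}, fix $m\ge1$ and $\varepsilon>0$. Let $O\subset S$ be the open set of points whose lifts are moved by $\hat g^m$ a distance greater than $2M+\varepsilon$. Every $x$ in the support of $\mu$ is a limit of recurrent points, so (3) applies to it. If $g^j(x)\in O$, then $t_{j+m}-t_j>\varepsilon$. Hence
\[
d\big(\hat g^{n+m}(\hat x),\hat x\big)\ge\frac{\varepsilon}{m}\,\#\{0\le j\le n: g^j(x)\in O\}-2M .
\]
If $\mu(O)>0$, Birkhoff's theorem gives positive speed on a set of positive measure, contrary to the hypothesis. So $O$ is disjoint from the support of $\mu$. As $m$ and $\varepsilon$ are arbitrary, the corollary follows. \qed

\subsection{Proof of Theorem \ref{irr}}

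Item (1) of Theorem \ref{main} fails because $\fix(g)$ lies in a disk. Item (2) fails because a point with $\hat g^q(\hat z)=T^p(\hat z)$ has positive speed. So (3) holds, and Corollary \ref{speed}, applied to the measure of full support, bounds the diameter of every orbit of $\hat g$ by $2M$. \qed

\begin{thebibliography}{LCT22}

\bibitem[BCL20]{BCL} F. B\'eguin, S. Crovisier and F. Le Roux, \emph{Fixed point sets of isotopies on surfaces}, J. Eur. Math. Soc. \textbf{22} (2020), 1971--2046.

\bibitem[D\'a18]{Da} P. D\'avalos, \emph{On annular maps of the torus and sublinear diffusion}, J. Inst. Math. Jussieu \textbf{17} (2018), 913--978.

\bibitem[GLP23]{GLP} P.-A. Guih\'eneuf, P. Le Calvez and A. Passeggi, \emph{Area preserving homeomorphisms of surfaces with rational rotational direction}, arXiv:2305.05755.

\bibitem[GT25a]{GT1} P.-A. Guih\'eneuf and F. A. Tal, \emph{Bounded deviations in higher genus I: closed geodesics}, arXiv:2511.14222.

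\bibitem[GT25b]{GT2} P.-A. Guih\'eneuf and F. A. Tal, \emph{Bounded deviations in higher genus II: minimal laminations}, arXiv:2511.14226.

\bibitem[KK09]{KK} A. Kocsard and A. Koropecki, \emph{A mixing-like property and inexistence of invariant foliations for minimal diffeomorphisms of the 2-torus}, Proc. Amer. Math. Soc. \textbf{137} (2009), 3379--3386.

\bibitem[KT14]{KT} A. Koropecki and F. A. Tal, \emph{Area-preserving irrotational diffeomorphisms of the torus with sublinear diffusion}, Proc. Amer. Math. Soc. \textbf{142} (2014), 3483--3490.

\bibitem[LC05]{LC} P. Le Calvez, \emph{Une version feuillet\'ee \'equivariante du th\'eor\`eme de translation de Brouwer}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{102} (2005), 1--98.

\bibitem[LCT18]{LCT1} P. Le Calvez and F. A. Tal, \emph{Forcing theory for transverse trajectories of surface homeomorphisms}, Invent. Math. \textbf{212} (2018), 619--729.

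\bibitem[LCT22]{LCT2} P. Le Calvez and F. A. Tal, \emph{Topological horseshoes for surface homeomorphisms}, Duke Math. J. \textbf{171} (2022), 2519--2626.

\bibitem[LT24]{LT} X.-C. Liu and F. A. Tal, \emph{On non-contractible periodic orbits and bounded deviations}, Nonlinearity \textbf{37} (2024); arXiv:2201.05661.

\bibitem[LM91]{LM} J. Llibre and R. S. MacKay, \emph{Rotation vectors and entropy for homeomorphisms of the torus isotopic to the identity}, Ergodic Theory Dynam. Systems \textbf{11} (1991), 115--128.

\bibitem[ST22]{ST} G. Silva Salom\~ao and F. A. Tal, \emph{Non-existence of sublinear diffusion for a class of torus homeomorphisms}, Ergodic Theory Dynam. Systems \textbf{42} (2022), 1517--1547.

\bibitem[Tal16]{Tal} F. A. Tal, \emph{On non-contractible periodic orbits for surface homeomorphisms}, Ergodic Theory Dynam. Systems \textbf{36} (2016), 1644--1655; arXiv:1307.1664.

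\end{thebibliography}

\end{document}
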